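\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ksat}{K_0(\mathrm{DG}^{\mathrm{sat}}_k)}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\uIrr}{\underline{\mathrm{Irr}}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\NS}{\operatorname{NS}}
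\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Criteria for the equality of categorical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a variety with an action of a finite group $G$, we ask when the quotient stack and the extended quotient have the same categorical measure. Over an algebraically closed field of characteristic zero, this holds for all $G$-varieties if and only if all Sylow subgroups of $G$ are abelian. For an individual variety, we weaken the sufficient conditions of Bergh, Gorchinskiy, Larsen, and Lunts. When the stabilizers are abelian or $G$ is nilpotent, the new conditions are necessary and sufficient for equality after every base change. We deduce the equality for every effective action on a smooth connected variety that has a smooth quotient or has dimension at most three, and we show that it can fail in dimension four. All the counterexamples hold in the Grothendieck ring of saturated dg-categories.
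\end{abstract}

\tableofcontents

\section{Introduction}

Let a finite group $G$ act on a variety $X$ over a field $k$ of characteristic zero. The action defines two elements of the Grothendieck ring $\Ksat$ of saturated dg-categories, one through the quotient stack and one through the extended quotient. This paper is about when they agree.

\bigskip

We begin with the background. The {\it extended quotient} is
$$
X/^{\ex}G=\coprod_{[g]\in C(G)}X^g/Z(g)\,,
$$
where $C(G)$ is the set of conjugacy classes and $Z(g)$ is the centralizer of $g$. For smooth $X$, its $K$-theory agrees with the equivariant $K$-theory of $X$ once $|G|$ is inverted and roots of unity are adjoined. This is due to Atiyah and Segal~\cite{AS} in topology and to Vistoli~\cite{Vis} in algebraic geometry. Tabuada and Van den Bergh~\cite{TVdB} treated all additive invariants.

An integral version of this comparison uses the categorical measure $\mu$ of Bondal, Larsen, and Lunts~\cite{BLL} and its equivariant analog $\mu^G$. These are the additive invariants of varieties and $G$-varieties, with values in $\Ksat$, that send a smooth projective variety to the class of its derived category of coherent or equivariant coherent sheaves. Following a suggestion of Galkin and Shinder, the equality
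\begin{equation}\label{eq:main}
\mu^G(X)=\mu(X/^{\ex}G)
\end{equation}
was studied by Bergh, Gorchinskiy, Larsen, and Lunts~\cite{BGLL}. Their Theorem~A proves~\eqref{eq:main} when the stabilizer $N$ of every $\bar k$-point has three properties: its irreducible representations are defined over $k$; their direct sum extends to the normalizer of $N$ in $G$; and the normalizer has isomorphic actions on the set $\Irr(N)$ of these representations and on $C(N)$. They also found complex varieties for which the equality fails in the Grothendieck ring of geometric dg-categories. They left open whether it can fail in $\Ksat$ for $k=\mathbb C$.

\bigskip

Our first result determines the groups for which no hypothesis on $X$ is needed.

\begin{maintheo}\label{thmA}
The equality~\eqref{eq:main} holds for every $G$-variety over $k$ if and only if all Sylow subgroups of $G$ are abelian and $k$ contains a root of unity whose order is the exponent of $G$.
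\end{maintheo}

For other groups the answer depends on $X$. Let $x$ be a point of the scheme $X$, not necessarily closed. Let $K_x\subset G$ be its decomposition group and $N_x\subset K_x$ its inertia group, so that $H_x:=K_x/N_x$ acts faithfully on the residue field $\kappa(x)$. For a finite group $N$, let $\uIrr(N)$ be the spectrum of the center of $k[N]$. Consider two conditions at $x$:
\begin{itemize}
\item[(Mon)] the \'etale schemes $\big(\uIrr(N_x)\times\Spec\kappa(x)\big)/H_x$ and $\big(C(N_x)\times\Spec\kappa(x)\big)/H_x$ over $\kappa(x)^{H_x}$ are isomorphic;
\item[(Br)] there is a semilinear representation of $K_x$ over $\kappa(x)$ whose restriction to $N_x$ contains, over the algebraic closure, every irreducible representation exactly once.
\end{itemize}
If $k$ is algebraically closed, (Mon) says that $\Irr(N_x)$ and $C(N_x)$ are isomorphic $H_x$-sets, and (Br) says that certain Brauer classes of function fields vanish.

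\begin{maintheo}\label{thmB}
If {\rm (Mon)} and {\rm (Br)} hold at every point of $X$, then~\eqref{eq:main} holds.
\end{maintheo}

This contains~\cite[Theor.\,A]{BGLL}. Indeed, $N_x$ is the stabilizer of a general $\bar k$-point in the closure of $x$, the group $K_x$ normalizes it, and a linear representation gives a semilinear one. The new conditions are weaker in two ways: they involve only the actual monodromy, and the representation may vary along a stratum.

\medskip

From now on in the introduction, let $k$ be algebraically closed. A {\it base change} of $X$ is a $G$-variety $X'$ with an equivariant morphism $X'\to X$ that preserves the stabilizers of all $k$-points. Conditions (Mon) and (Br) pass to base changes. A finite group is {\it hypoelementary} if, for some prime $p$, it has a normal $p$-subgroup with cyclic quotient.

\begin{maintheo}\label{thmC}
Suppose that~\eqref{eq:main} holds for every base change of $X$. Then {\rm (Br)} holds at every point $x$, and every hypoelementary subgroup of $H_x$ has isomorphic actions on $\Irr(N_x)$ and $C(N_x)$.

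If all stabilizers are abelian, or if $G$ is nilpotent, then~\eqref{eq:main} holds for every base change of $X$ if and only if {\rm (Mon)} and {\rm (Br)} hold at every point.
\end{maintheo}

We do not know whether the last assertion holds for arbitrary stabilizers; Remark~\ref{rmk:open} gives an explicit undecided case. If all equivariant morphisms to $X$ are allowed, there is an exact criterion with no restriction.

\begin{maintheo}\label{thmD}
The equality~\eqref{eq:main} holds for every $G$-variety that admits an equivariant morphism to $X$ if and only if every point $x\in X$ satisfies the following condition:
\begin{itemize}
\item[{\rm (Syl)}] for each Sylow subgroup $P\subset K_x$, every element $n\ne 1$ of $P\cap N_x$ acts non-trivially on some one-dimensional semilinear representation of $P$ over $\kappa(x)$.
\end{itemize}
\end{maintheo}

When $X$ is a point, (Syl) says that the Sylow subgroups of $G$ are abelian.

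\medskip

On a smooth variety, the normal bundles of the strata often force (Mon) and (Br), whatever the group is.

\begin{maintheo}\label{thmE}
Let $G$ act effectively on a smooth connected variety $X$. If $X/G$ is smooth, or if $\dim X\leqslant 3$, then~\eqref{eq:main} holds. It fails for an effective action of the quaternion group on a smooth connected projective fourfold.
\end{maintheo}

Polishchuk and Van den Bergh~\cite{PV} conjectured a semiorthogonal decomposition that refines~\eqref{eq:main} for effective actions on smooth varieties with {\it all} quotients $X^g/Z(g)$ smooth. See~\cite{PV},~\cite{IN} for known cases, and Pan~\cite{Pan} for a counterexample to its literal form when these quotients are disconnected. Theorem~\ref{thmE} gives the corresponding identity of measures assuming only that $X/G$ is smooth. The three-dimensional case is a counterpart for measures of Kawamata's McKay correspondence for $\GL_3$~\cite{Kaw}.

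\bigskip

The positive results rest on the comparison theorem for free actions in~\cite{BGLL} and on group theory. Theorems~\ref{thmA} and~\ref{thmD} use the classification of simple groups with abelian Sylow $2$-subgroups, and Theorem~\ref{thmE} uses that of complex reflection groups. The negative results come from the discriminant group of the Euler form, which is defined on all of $\Ksat$ and which we compute on Noether--Lefschetz general surfaces. It takes values in a torsion-free group, so these inequalities persist in $\Ksat\otimes\Q$. The use of numerical equivalence to separate classes in $\Ksat$ goes back to Tabuada~\cite{Tab}. The determinant of the Euler form is studied by Liu, Shen, and Zhang~\cite{LSZ}.

\medskip

Section~\ref{sec:not} sets up notation. Section~\ref{sec:groups} contains the group theory, Section~\ref{sec:sheaves} describes equivariant sheaves along a stratum, and Section~\ref{sec:disc} treats discriminants. The theorems are proved in Section~\ref{sec:main}.

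\section{Terminology and conventions}\label{sec:not}

A variety is a reduced separated scheme of finite type over $k$, possibly reducible. For a smooth projective variety, $\NS$ is the N\'eron--Severi group and $N^1$ is its quotient by torsion. We write $\Irr(N)$ for the set of irreducible representations of $N$ over $\bar k$, and $K_\rho$ for the stabilizer of $\rho$ in a group $K$ acting on this set. The symmetric group is $\Sigma_n$.

Two finite $K$-sets are isomorphic if and only if each subgroup of $K$ has equally many fixed points in both. If $K$ acts on $N$ by automorphisms, then $\Irr(N)$ and $C(N)$ have the same permutation character, by Brauer's permutation lemma~\cite[Theor.\,6.32]{Is}. So they have equally many orbits, and they are isomorphic if $K$ acts through a cyclic group.

Define the {\it defect} of a $G$-variety by
$$
\partial^G(X):=\mu^G(X)-\mu(X/^{\ex}G)\,.
$$
We use the following facts from~\cite[\S\S\,3,\,4.2]{BGLL}.
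\begin{itemize}
\item[(F1)] Both terms of $\partial^G(X)$ are additive for invariant stratifications and are unchanged by induction $Y\mapsto\ind_K^G(Y)=G\times_KY$.
\item[(F2)] If $G$ acts freely on $X$, then $\mu^G(X)=\mu(X/G)$.
\item[(F3)] If $K$ acts on $Y$ through a free action of $H=K/N$, then $Y/^{\ex}K=(C(N)\times Y)/H$.
\item[(F4)] A smooth affine $H$-variety $Y$ has a smooth projective equivariant compactification $\overline Y$ whose boundary is a union of invariant smooth divisors $D_j$ with normal crossings. Hence the class of $Y$ is $\sum_J(-1)^{|J|}\{D_J\}$, where $D_J=\bigcap_{j\in J}D_j$ and $D_\varnothing=\overline Y$.
\end{itemize}

\section{Characters and conjugacy classes}\label{sec:groups}

In this section $k$ is algebraically closed.

\subsection{Normal subgroups and Sylow subgroups}

Let $N$ be a normal subgroup of a finite group $K$. Consider the condition
\begin{equation}\label{eq:star}
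[P,P]\cap N=1\quad\text{for every Sylow subgroup }P\subset K\,.
\end{equation}
It implies that $P\cap N$ is central in $P$. It passes to the pairs $(K_1,K_1\cap N)$ for subgroups $K_1\subset K$. It also passes to $(K/M,N/M)$ for $M\subset N$ normal in $K$, because $[P,P]M\cap N=([P,P]\cap N)M$.

\begin{prop}\label{prop:sylow}
Assume~\eqref{eq:star}. Then:
\begin{itemize}
\item[(i)] every $\rho\in\Irr(N)$ extends to $K_\rho$, and hence $\bigoplus_{\rho\in\Irr(N)}\rho$ extends to $K$;
\item[(ii)] the $K$-sets $\Irr(N)$ and $C(N)$ are isomorphic.
\end{itemize}
\end{prop}

The proof reduces to coprime actions by means of two lemmas.

\begin{lemma}\label{lem:simple}
Let $S$ be a non-abelian simple group all of whose Sylow subgroups are abelian. Let $R\ne1$ be a Sylow $p$-subgroup of $S$. Then every automorphism $\sigma$ of $S$ of $p$-power order that centralizes $R$ is inner.
\end{lemma}
\begin{proof}
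By Walter~\cite{Wa} and Bombieri~\cite{Bo}, a non-abelian simple group with abelian Sylow $2$-subgroups is $J_1$, a Ree group ${}^2G_2(q)$, or $\PSL_2(q)$ with $q$ even or $q\equiv\pm3\pmod 8$. Ree groups have non-abelian Sylow $3$-subgroups, and $J_1$ has no outer automorphisms. So let $S=\PSL_2(q)$, with automorphism group $\mathrm{P\Gamma L}_2(q)$.

If $p\mid q$, then $R$ is self-centralizing in $\mathrm{P\Gamma L}_2(q)$. If $p=2$ and $q$ is odd, then $q$ is not a square, so $\sigma\in\PGL_2(q)$. In this group the Klein four-group $R$ is self-centralizing.

Let $p$ be odd and prime to $q$, and suppose that $\sigma$ is outer. Then a power of $\sigma$ induces an automorphism of $\F_q$ with fixed field $\F_{q_0}$, where $q=q_0^p$. A generator of the cyclic group $R$ lifts uniquely to a $p$-element of $\mathrm{SL}_2(q)$. This lift is fixed by $\sigma$, so its trace lies in $\F_{q_0}$. Hence $|R|$ divides $q_0^2-1$. But $|R|$ is the $p$-part of $q_0^{2p}-1$, which is $p$ times the $p$-part of $q_0^2-1$, a contradiction.
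\end{proof}

\begin{lemma}\label{lem:minimal}
Assume~\eqref{eq:star}, and let $M\subset N$ be a minimal normal subgroup of $K$. Then:
\begin{itemize}
\item[(a)] every $\lambda\in\Irr(M)$ extends to $K_\lambda$;
\item[(b)] the $K$-sets $\Irr(M)$ and $C(M)$ are isomorphic;
\item[(c)] the $K$-set of $M$-conjugacy classes in $N$ is isomorphic to
$$
\{(c,\bar n)\in C(M)\times N/M\;\mid\;\bar n(c)=c\}\,.
$$
\end{itemize}
\end{lemma}
\begin{proof}
{\it Case 1: $M$ is an elementary abelian $p$-group.} Every Sylow $p$-subgroup centralizes $M$, so $K$ acts on $M$ through a group of order prime to $p$. Thus $M$ is a semisimple module over every subgroup of $K$. Its invariants and coinvariants therefore have the same order, which gives~(b).

Let $Q$ be a Sylow $p$-subgroup of $K_\lambda$. Since $M$ embeds into $Q/[Q,Q]$, the character $\lambda$ extends to $Q$. The obstruction in $H^2(K_\lambda/M,k^*)$ to extending $\lambda$ is killed by $p$ and vanishes on $Q/M$, so it is zero. This gives~(a).

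Both sets in (c) map to $N/M$. Fix $n\in N$, and let $K_1$ be the stabilizer in $K$ of its image $\bar n$. It suffices to compare the fibers over $\bar n$ as $K_1$-sets. The second fiber is the group of invariants $M^n$. The first is a torsor under $M/[M,n]\simeq M^n$. So we need a $K_1$-fixed point in this torsor. As $M^n$ is a $p$-group, it is enough to find a point fixed by a Sylow $p$-subgroup $Q\subset K_1$.

Write $n=us$, where $u$ and $s$ are the $p$-part and the $p'$-part of $n$. The $p$-group $M\langle u\rangle$ is normal in $K_1$. Hence $u\in Q\cap N$, and $u$ is central in $Q$. For $g\in Q$, the element $gsg^{-1}$ lies in $Ms$ and has order prime to $p$. By the Schur--Zassenhaus theorem it equals $msm^{-1}$ for some $m\in M$. Therefore $gng^{-1}=mnm^{-1}$, so $Q$ fixes the $M$-class of $n$.

\medskip

{\it Case 2: $M=S_1\times\dots\times S_r$ with isomorphic non-abelian simple factors.} The Sylow subgroups of $M$ are abelian. Let $p$ divide $|M|$, and let $P$ be a Sylow $p$-subgroup of $K$. It centralizes each $P\cap S_i\ne1$. So it normalizes each $S_i$, and acts on it by inner automorphisms by Lemma~\ref{lem:simple}.

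Thus $M$ is a normal Hall subgroup of the image of $K$ in $\operatorname{Aut}(M)$. Choose a complement $A$, and let $K_0\subset K$ be its preimage. Then $K=M\rtimes K_0$, and $K_0$ acts on $M$ through $A$. The order of $A$ is prime to $|M|$. In particular it is odd, so $A$ is solvable. Now (a) is the coprime extension theorem~\cite[Cor.\,8.16]{Is}, and (b) is Glauberman's theorem~\cite[Theor.\,13.24]{Is}.

For (c), take $n\in N\cap K_0$, with image $a\in A$. The $M$-classes in $Mn$ correspond to those in $Ma\subset M\rtimes A$. Split an element of $Ma$ into commuting parts of orders dividing $|M|$ and prime to $|M|$. By Schur--Zassenhaus, the second part is $M$-conjugate to $a$. It follows that $c\mapsto cn$ is a bijection from $C(M^n)$ to the set of $M$-classes in $Mn$. The natural map $C(M^n)\to C(M)^n$ is also bijective~\cite[Cor.\,13.10]{Is}. These bijections commute with $K_0$, and $M$ acts trivially on both sets in~(c).
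\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sylow}]
We use induction on $|N|$. For $N\ne1$, choose $M$ as in Lemma~\ref{lem:minimal}, and for each $\lambda\in\Irr(M)$ an extension $\tilde\lambda$ to $K_\lambda$. By the theorems of Clifford and Gallagher~\cite[Theor.\,6.11, Cor.\,6.17]{Is}, the map $\sigma\mapsto\ind_{N_\lambda}^N(\tilde\lambda\otimes\sigma)$ is a $K_\lambda$-equivariant bijection from $\Irr(N_\lambda/M)$ to the set of irreducible representations of $N$ lying over $\lambda$. The induction hypothesis applies to $N_\lambda/M\subset K_\lambda/M$.

$(i)$ We may assume that $K=K_\rho$. Let $\rho$ correspond to $(\lambda,\sigma)$. Then $K=NK_\lambda$, and $\sigma$ is $K_\lambda$-invariant, so it has an extension $\tilde\sigma$ to $K_\lambda/M$. The representation $\ind_{K_\lambda}^K(\tilde\lambda\otimes\tilde\sigma)$ extends $\rho$. For the last assertion, induce these extensions to $K$ and sum over the orbits.

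$(ii)$ For one $\lambda$ in each $K$-orbit, choose a $K_\lambda$-equivariant bijection $\Irr(N_\lambda/M)\simeq C(N_\lambda/M)$. We obtain an isomorphism of $K$-sets
$$
\Irr(N)\simeq\{(\lambda,\bar n)\in\Irr(M)\times N/M\;\mid\;\bar n(\lambda)=\lambda\}/N\,.
$$
By (b) and (c), the right hand side is isomorphic to $C(N)$.
\end{proof}

\subsection{Linear groups and their normalizers}

\begin{defi}
Let $N\subset\GL(V)$ be a finite group, with normalizer $\Gamma$ in $\GL(V)$. We call $N$ {\it balanced} if
\begin{itemize}
\item[(a)] the $\Gamma$-sets $\Irr(N)$ and $C(N)$ are isomorphic;
\item[(b)] the sum $\bigoplus_{\rho\in\Irr(N)}\rho$ extends to an algebraic representation of $\Gamma$.
\end{itemize}
\end{defi}

If $V$ is irreducible, then $\Gamma$ acts on both sets through the finite group $\overline\Gamma:=\Gamma/k^*N$.

\begin{lemma}\label{lem:ranktwo}
If $\dim V=2$, then condition {\rm (a)} holds.
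\end{lemma}
\begin{proof}
If $N$ is abelian, then $\Gamma$ acts on $N$ through a group of order at most two, since either $N$ is scalar or $\Gamma$ permutes its two eigenlines. Otherwise the image $\overline N\subset\PGL_2$ is not cyclic. It has index at most two in its normalizer, unless it is a Klein four-group, in which case the quotient is $\Sigma_3$. By Brauer's lemma, it remains to count the $\Gamma$-fixed points when $\overline N$ is a Klein four-group and $\overline\Gamma=\Sigma_3$.

Let $Z$ be the center of $N$; we have $[N,N]=\{\pm1\}$. The fixed conjugacy classes are the $|Z|$ central ones. There are $|Z|/2$ irreducible representations of dimension two. They are determined by their central characters, so they are fixed. For each of the $|Z|/2$ characters of $Z/\{\pm1\}$, its extensions to $N$ form a torsor under $\Hom(\overline N,k^*)$. The normal subgroup of order three in $\Sigma_3$ fixes exactly one of them, which is therefore fixed by $\Sigma_3$. So $\Irr(N)$ also has $|Z|$ fixed points.
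\end{proof}

\begin{prop}\label{prop:refl}
If $N$ is generated by complex reflections and $V^N=0$, then $N$ is balanced.
\end{prop}
\begin{proof}
Write $N=\prod N_j^{m_j}$, where the $N_j$ are pairwise non-conjugate irreducible reflection groups. Then $\Gamma=\prod\Gamma_j\wr\Sigma_{m_j}$. Products of bijections as in (a) and tensor products of representations as in (b) are equivariant for this group. So we may assume that $V$ is irreducible. By~\cite[3.13]{BMM} (see also~\cite[\S\,3]{MM}), the group $\overline\Gamma$ is then cyclic, with three exceptions: it is $\Sigma_3$ for $G(4,2,2)$ and $G(2,2,4)$, and $A_4$ for $G(3,3,3)$.

For (b), it suffices to extend each $\rho$ to $\Gamma_\rho$. Extend the character by which $N\cap k^*$ acts in $\rho$ to an algebraic character of $k^*$. This gives a $\Gamma_\rho$-invariant extension of $\rho$ to $k^*N$. The remaining obstruction lies in $H^2(\overline\Gamma_\rho,k^*)$, which vanishes when the Sylow subgroups of $\overline\Gamma_\rho$ are cyclic. Thus (b) holds except possibly for $G(3,3,3)$. Condition (a) follows from Brauer's lemma when $\overline\Gamma$ is cyclic, and from Lemma~\ref{lem:ranktwo} for $G(4,2,2)$.

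Let $N=G(2,2,4)$, the Weyl group of type $D_4$. The Weyl group of type $B_4$ induces a transposition in $\overline\Gamma$. It moves exactly four conjugacy classes, namely the split classes of cycle types $(4)$ and $(2,2)$. Hence it moves exactly four characters. So neither $\Sigma_3$-set has a free orbit. The permutation characters of the other three transitive $\Sigma_3$-sets are linearly independent, and (a) follows.

Let $N=G(3,3,3)$. It has a characteristic extraspecial subgroup $E$ of order $27$ and index two, with center $Z$ of order three. The reflections act by $-1$ on $E/Z\simeq\F_3^2$. The six representations $1$, $\det$, $V$, $V^\vee$, $V\otimes\det$, $V^\vee\otimes\det$ extend to $\Gamma$. The other four irreducible representations are two-dimensional, and their kernels are the preimages of the four lines in $E/Z$. There are six $\Gamma$-fixed conjugacy classes: those of $z$ and $zs$, where $z\in Z$ and $s$ is a reflection. The other four classes are the preimages of the four punctured lines. This proves (a).

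Finally, $\Gamma$ centralizes $Z$, so it acts on $E/Z$ with determinant one. An element fixing all four lines thus acts trivially on $E/Z$ after multiplication by an element of $N$. It then induces an inner automorphism of $E$, so it lies in $k^*N$ by Schur's lemma. Hence $A_4$ acts faithfully on the four lines, with stabilizers of order three. This proves (b).
\end{proof}

\section{Equivariant sheaves along a stratum}\label{sec:sheaves}

Fix an exact sequence of finite groups
\begin{equation}\label{eq:seq}
1\longrightarrow N\longrightarrow K\longrightarrow H\longrightarrow1\,.
\end{equation}
The group $K$ acts on $H$-varieties through $H$. Given an irreducible $H$-variety $Y$, we call a semilinear representation of $K$ over $k(Y)$ {\it basic} if, over the algebraic closure, it contains every irreducible representation of $N$ exactly once.

\subsection{Basic representations}

The equivalence in the next lemma is the one from~\cite[\S\,5]{BGLL}. What we add is that it suffices to check the hypothesis at the generic point, by the argument with reflexive hulls of Auslander and Goldman~\cite{AG}.

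\begin{lemma}\label{lem:extend}
Let $Y$ be a smooth irreducible $H$-variety with a basic representation $U$ over $k(Y)$. Then for every $H$-variety $D$ with an equivariant morphism to $Y$, there is an equivalence
$$
\coh^K(D)\simeq\coh^H\big(\uIrr(N)\times D\big)\,.
$$
\end{lemma}
\begin{proof}
Extend $U$ to a $K$-equivariant coherent sheaf on $Y$, and let $\cU$ be its double dual. Over $\bar k$, we have $\cU\simeq\bigoplus_\rho\rho\otimes\cL_\rho$ as an $N$-equivariant sheaf. Each $\cL_\rho$ is reflexive of rank one on a smooth variety, hence invertible. So the pull-back $\cU_D$ is a vector bundle, and $\mathcal A:=\mathcal End_N(\cU_D)$ is the direct image of the structure sheaf of $\uIrr(N)\times D$.

Consider the adjoint functors $\cU_D\otimes_{\mathcal A}-$ and $\mathcal Hom_N(\cU_D,-)$ between the two categories. To check that the unit and counit are isomorphisms, we may pass to $\bar k$ and forget the action of $H$. The assertion is then the isotypic decomposition.
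\end{proof}

\begin{prop}\label{prop:stratum}
Let $Y$ be a smooth irreducible affine variety with a free action of $H$ and a basic representation over $k(Y)$. Then
$$
\mu^K(Y)=\mu\big((\uIrr(N)\times Y)/H\big)\,.
$$
\end{prop}
\begin{proof}
Choose $\overline Y$ and $D_J$ as in (F4). Lemma~\ref{lem:extend}, applied to $D_J\to\overline Y$, gives $\mu^K(D_J)=\mu^H(\uIrr(N)\times D_J)$. Taking the alternating sum, we get $\mu^K(Y)=\mu^H(\uIrr(N)\times Y)$. Now apply (F2).
\end{proof}

\subsection{Twisted sheaves}\label{subsec:twisted}

Let $k$ be algebraically closed, and write $\boldsymbol\mu_m$ for the group of $m$-th roots of unity. A class $a\in H^2(H,\boldsymbol\mu_m)$ defines a central extension $\widetilde H$ of $H$. An {\it $a$-twisted sheaf} on an $H$-variety $Y$ is an $\widetilde H$-equivariant coherent sheaf on which $\boldsymbol\mu_m$ acts by the tautological character. These form a category $\coh^H(Y,a)$.

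Put $m=|H|$. Each $\rho\in\Irr(N)$ extends to a projective representation of $K_\rho$, with obstruction in $H^2(H_\rho,k^*)$. This group is killed by $m$. Hence there are classes $a_\rho\in H^2(H_\rho,\boldsymbol\mu_m)$ such that the functors $\mathcal Hom_N(\rho,-)$ give an equivalence
\begin{equation}\label{eq:clifford}
\coh^K(Y)\simeq\bigoplus_{[\rho]\in\Irr(N)/H}\coh^{H_\rho}(Y,a_\rho)\,.
\end{equation}
This is~\cite[Theor.\,F]{BGLL} for an algebraically closed field. For irreducible $Y$, the following are therefore equivalent:
\begin{itemize}
\item there is a basic representation over $k(Y)$;
\item for each $\rho$, there is an $a_\rho$-twisted sheaf of rank one;
\item each $a_\rho$ vanishes in $H^2(H_\rho,k(Y)^*)$.
\end{itemize}
If $Y$ is smooth, the sheaves of rank one can be taken invertible, by passing to double duals. If $H$ acts faithfully and $\dim Y\leqslant1$, the three conditions hold by Tsen's theorem. In particular, (Br) holds at every point whose closure has dimension at most one.

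\section{Discriminants of dg-categories}\label{sec:disc}

\subsection{The discriminant group}

Let $\cM$ be a saturated dg-category. By Shklyarov's Riemann--Roch theorem~\cite{Sh}, its Euler form $\chi$ factors through a $k$-bilinear pairing between the finite-dimensional spaces $HH_0(\cM^{\rm op})$ and $HH_0(\cM)$. Hence there are finitely many objects $E_i$ such that the right radical of $\chi$ is the kernel of the map $F\mapsto(\chi(E_i,F))_i$, and similarly on the left.

So the quotients $\Lambda_l$ and $\Lambda_r$ of $K_0(\cM)$ by the left and right radicals are free abelian groups of the same finite rank. We obtain a finite abelian group
$$
\Delta(\cM):=\operatorname{Coker}\big(\Lambda_r\to\Hom(\Lambda_l,\Z)\big)\,.
$$
Let $\mathrm{Fin}$ be the Grothendieck group of finite abelian groups with respect to direct sums. It is freely generated by the cyclic groups of prime power order. Taking orders gives a homomorphism $|\cdot|\colon\mathrm{Fin}\to\Q_{>0}^*$.

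\begin{lemma}\label{lem:additive}
The rank of $\Lambda_r$ and the group $\Delta$ define homomorphisms from $\Ksat$ to $\Z$ and to $\mathrm{Fin}$, respectively.
\end{lemma}
\begin{proof}
Let $H^0(\cM)=\langle A,B\rangle$, and let $A'={}^\perp B$. The projection $A'\to A$ is an equivalence. Write $K_0(\cM)$ as $K_0(A')\oplus K_0(B)$ in the first argument of $\chi$, and as $K_0(A)\oplus K_0(B)$ in the second. Then $\chi$ becomes the direct sum of the Euler forms of $A$ and $B$.
\end{proof}

In the rest of this section $k$ is algebraically closed. We write $\Delta(B)$ for $\Delta(\mu(B))$.

\begin{lemma}\label{lem:curves}
If $X$ is a $G$-variety of dimension at most one, then $\Delta\partial^G(X)=0$.
\end{lemma}
\begin{proof}
Stratify $X$ into varieties $\ind_K^G(Y)$, where $Y$ is smooth, irreducible and affine, and $K$ acts through a free action of a quotient. By Tsen's theorem and Proposition~\ref{prop:stratum}, the defect is a combination of classes of smooth projective curves and points. Their numerical Euler forms are unimodular.
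\end{proof}

\subsection{Twisted surfaces}

The following formula is familiar for twisted K3 surfaces, see~\cite{HS}.

\begin{lemma}\label{lem:surface}
Let $H$ act freely on a smooth connected projective surface $W$, and put $B=W/H$.
\begin{itemize}
\item[(i)] The group $\Delta(B)$ is the discriminant group of the lattice $N^1(B)$.
\item[(ii)] Let $a\in H^2(H,\boldsymbol\mu_m)$. Suppose that its image in $H^2_{\text{\'et}}(B,\boldsymbol\mu_m)$ has degree zero in $\Z/m$ on every curve in $B$. Let $i$ be the least positive rank of an $a$-twisted sheaf. Then
$$
\big|\Delta\big(D^b(\coh^H(W,a))\big)\big|=i^2\cdot|\Delta(B)|\,.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Take Chern characters on $W$, and divide the degrees of zero-cycles by $|H|$. This gives a homomorphism
$$
\operatorname{ch}\colon K_0\big(\coh^H(W,a)\big)\longrightarrow\Q\oplus N^1(B)_\Q\oplus\Q\,.
$$
For twisted sheaves $E$ and $F$, the complex $R\mathcal Hom(E,F)$ descends to $B$. So the Euler form is given by the Riemann--Roch form of $B$, which is non-degenerate on the target. Let $\Lambda(a)$ be the image of $\operatorname{ch}$.

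At the generic point of $B$, twisted sheaves are modules over a division algebra. Hence the classes of rank zero are generated by sheaves with support of dimension at most one. By d\'evissage and Tsen's theorem, they are generated by points and by sheaves $\nu_*\cL$. Here $\nu\colon T\to B$ is the normalization of an integral curve, and $\cL$ is a twisted line bundle on $T\times_BW$.

The bundle $\cL^{\otimes m}$ descends to $T$, where its degree is congruent to $\pm\deg(a|_T)=0$ modulo $m$. So the normalized degree of $\cL$ is an integer. It follows that the rank zero part of $\Lambda(a)$ equals that of $\Lambda(0)$. A basis of $\Lambda(a)$ is obtained by adding a class of rank $i$ to a basis of this part. Thus $\Lambda(a)$ is a full lattice whose covolume is $i$ times that of $\Lambda(0)$. This proves~(ii).

For (i), take the basis of $\Lambda(0)$ formed by a point, lifts of a basis of $N^1(B)$, and $\cO_B$. The matrix of $\chi$ is block anti-triangular, with blocks $1$, minus the intersection matrix, and $1$.
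\end{proof}

\subsection{Test surfaces}

\begin{lemma}\label{lem:NL}
Let $H$ act freely on a smooth connected projective variety $W'$ of dimension at least three. Let $A$ be an ample class on $W'/H$, let $m\geqslant1$, and let $O\subset W'$ be a dense open subset. Then there is a smooth connected surface $W\subset W'$ meeting $O$ such that:
\begin{itemize}
\item[(i)] $W$ is the preimage of a complete intersection of divisors of classes $l_jA$, with $m\mid l_j$;
\item[(ii)] for each subgroup $H_1\subset H$, restriction from $W'/H_1$ to $W/H_1$ is bijective on $\NS$ and injective on $H^2_{\text{\'et}}(-,\boldsymbol\mu_m)$.
\end{itemize}
\end{lemma}
\begin{proof}
By the theorems of Bertini and Lefschetz, we may assume that $\dim W'=3$. Let $f\colon W'\to W'/H\subset\PP^r$ be given by $lA$, where $l$ is a large multiple of $m$. Then $f$ is finite and $(f_*\omega_{W'})(1)$ is globally generated. Under these two hypotheses, the Noether--Lefschetz theorem of Ravindra and Srinivas~\cite{RS} says that the preimage of a very general hyperplane has the same divisor class group as $W'$.

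In a smooth proper family over an irreducible $k$-variety, some closed fiber has the same Picard number as the geometric generic fiber. This is Andr\'e's theorem, see~\cite[Theor.\,1.1]{MP}. So there is a hyperplane over $k$ whose preimage $W$ is smooth and connected, meets $O$, and satisfies $\NS(W)_\Q=\NS(W')_\Q$. Taking invariants, we see that $W/H_1$ and $W'/H_1$ have the same Picard number. By the Lefschetz theorems, restriction is injective on $H^2_{\text{\'et}}(-,\boldsymbol\mu_m)$, and is injective with torsion-free cokernel on $\NS$. This proves~(ii).
\end{proof}

By the construction of Godeaux and Serre~\cite[Prop.\,15]{Se}, every finite group $H$ acts freely on a smooth three-dimensional complete intersection $W_0$ in the projectivization of a linear representation. We have $H^1(W_0,\cO)=0$, and the Picard group is generated by the equivariant bundle $\cO(1)$.

The next two propositions concern a sequence~\eqref{eq:seq}. The first detects Brauer classes and the second detects monodromy.

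\begin{prop}\label{prop:brauer}
Suppose that $\Irr(N)\simeq C(N)$ as $H$-sets. Let $Z$ be an irreducible $H$-variety with no basic representation over $k(Z)$. Then there is a smooth connected surface $Y$, with a free action of $H$ and an equivariant morphism $Y\to Z$, such that $\Delta\partial^K(Y)\ne0$. If $Z$ is a point, then $Y$ can be taken projective.
\end{prop}
\begin{proof}
We may assume that $Z$ is smooth and affine. Let $\overline Z$ be a smooth projective equivariant compactification. Apply Lemma~\ref{lem:NL} to $W'=\overline Z\times W_0$, with $O=Z\times W_0$ and $m=|H|$. Put $Y=W\cap O$. By Lemma~\ref{lem:curves}, we have $\Delta\partial^K(Y)=\Delta\partial^K(W)$.

Every divisor class on $W/H_\rho$ extends to $W'/H_\rho$, and so does $a_\rho$. The cycle class of $W/H_\rho$ in $W'/H_\rho$ is divisible by $m$. Hence $a_\rho$ has degree zero on all curves in $W/H_\rho$, and Lemma~\ref{lem:surface}(ii) applies. By (F3) and the hypothesis, $W/^{\ex}K\simeq\coprod_{[\rho]}W/H_\rho$. Together with~\eqref{eq:clifford}, this gives
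$$
|\Delta\partial^K(W)|=\prod_{[\rho]}i_\rho^2\,,
$$
where $i_\rho$ is the least positive rank of an $a_\rho$-twisted sheaf on $W$.

Suppose that $i_\rho=1$. By the Kummer sequence, $a_\rho$ is the class of a divisor on $W/H_\rho$. By Lemma~\ref{lem:NL}(ii), the same is true on $W'/H_\rho$. So there is an $a_\rho$-twisted line bundle on $\overline Z\times W_0$. After tensoring with a power of $\cO_{W_0}(1)$, its underlying line bundle is a pull-back from $\overline Z$. Its direct image is then an $a_\rho$-twisted line bundle on $\overline Z$. By hypothesis this cannot happen for all $\rho$, so the product is greater than one.
\end{proof}

\begin{prop}\label{prop:monodromy}
Let $Z$ be an irreducible $H$-variety. Suppose that $\Delta\partial^K(Y)=0$ for every variety $Y$ with a free action of $H$ and an equivariant morphism to $Z$. Then for every prime $p$, the sets $\Irr(N)$ and $C(N)$ have equally many $H$-orbits of length prime to $p$.
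\end{prop}
\begin{proof}
Take $\overline Z$ as above. Cut $(\overline Z\times W_0)/H$ by general ample divisors and take the preimage. This gives a smooth connected projective curve $T$ with a free action of $H$ and an equivariant rational map to $Z$.

Put $W'=T\times\PP^1\times\PP^1$, with trivial action on the last two factors. Let $A=\phi+h_1+h_2$, where the summands are the pull-backs of points from the three factors of $W'/H$. Lemma~\ref{lem:NL} with $m=p$ gives a surface $W$, the preimage of a divisor of class $lA$ with $p\mid l$. A dense open subset of $W$ maps to $Z$, so $\Delta\partial^K(W)=0$ by Lemma~\ref{lem:curves}. By Tsen's theorem, Lemma~\ref{lem:extend} applies to $W\to T$. Therefore
\begin{equation}\label{eq:two}
\Delta\big((\Irr(N)\times W)/H\big)=\Delta\big((C(N)\times W)/H\big)\,.
\end{equation}

An orbit $H/H_1$ of length $d$ contributes the surface $W/H_1$. The lattice $N^1(W/H_1)$ has the basis $\phi_1,h_1,h_2$, where $\phi_1$ is the pull-back of a point of $T/H_1$. The class of $W/H_1$ in $W'/H_1$ is $l(d\phi_1+h_1+h_2)$. So the intersection matrix is
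$$
l\cdot\begin{pmatrix}0&1&1\\1&0&d\\1&d&0\end{pmatrix},
\qquad\text{whence}\qquad
\Delta(W/H_1)\simeq(\Z/l)^{\oplus2}\oplus\Z/2ld\,.
$$
The two sets have equally many orbits, so the summands $\Z/l$ cancel in~\eqref{eq:two}. Now count the cyclic summands whose order has the same $p$-part as $2l$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{A sufficient condition}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We use Noetherian induction. Let $x$ be a generic point of $X$, and write $N$, $K$, $H$ for $N_x$, $K_x$, $H_x$. Choose a smooth irreducible affine $K$-invariant open neighborhood $Y$ of $x$. Shrinking it, we may assume that $H$ acts freely on $Y$ and that $\ind_K^G(Y)$ is an open subset of $X$. By (Mon), we may also assume that
$$
(\uIrr(N)\times Y)/H\simeq(C(N)\times Y)/H\,.
$$
By (Br), Proposition~\ref{prop:stratum} applies, and with (F3) it gives $\partial^K(Y)=0$. By (F1), the defect of $X$ equals that of the complement of $\ind_K^G(Y)$. The latter vanishes by induction.
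\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $x$ and write $N$, $K$, $H$ as above. Let $Z$ be a $K$-invariant dense open subset of the closure of $x$ on which every $k$-point has stabilizer $N$. Let $H_1\subset H$ be a subgroup with preimage $K_1\subset K$. For any $H_1$-variety $Y$ with an equivariant morphism to $Z$, the variety $\ind_{K_1}^G(Y)$ is a base change of $X$. Hence $\partial^{K_1}(Y)=0$. So Proposition~\ref{prop:monodromy} applies to every subgroup $H_1$.

Let $H_1$ be hypoelementary. Choose a normal $p$-subgroup $P$ such that $H_1/P$ is cyclic of order prime to $p$. For a finite $H_1$-set $S$, the orbits of length prime to $p$ are the orbits of $H_1/P$ on $S^P$. Their number is the average over $h\in H_1/P$ of $|(S^P)^h|$. Each generator contributes $|S^{H_1}|$, and the other elements contribute the numbers of fixed points of smaller hypoelementary groups. By induction on $|H_1|$, we obtain
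\begin{equation}\label{eq:marks}
|\Irr(N)^{H_1}|=|C(N)^{H_1}|\quad\text{for all hypoelementary }H_1\subset H\,.
\end{equation}
Subgroups of hypoelementary groups are hypoelementary, so the two $H_1$-sets are isomorphic.

Suppose that (Br) fails at $x$. Then some $a_\rho$ is non-zero in $H^2(H_\rho,\kappa(x)^*)$. It remains non-zero on some Sylow subgroup $H_1\subset H_\rho$. So $K_1$ has no basic representation over $k(Z)$, while $\Irr(N)\simeq C(N)$ as $H_1$-sets. Proposition~\ref{prop:brauer} now contradicts the vanishing of $\partial^{K_1}(Y)$. This proves the first assertion.

For the second, note that a base change $x'\mapsto x$ has $N_{x'}=N_x$ and $K_{x'}\subset K_x$. So (Mon) and (Br) pass to $X'$, and they are sufficient by Theorem~\ref{thmB}. It remains to deduce (Mon) from~\eqref{eq:marks}.

Let $G$ be nilpotent. Then $K$, $N$, $H$ are the products of their Sylow subgroups $K_p$, $N_p$, $H_p$, and $H_p$ acts trivially on the characters and classes of $N_q$ for $q\ne p$. Thus~\eqref{eq:marks} for the subgroups of $H_p$ gives $\Irr(N_p)\simeq C(N_p)$ as $H_p$-sets. Take the product over $p$.

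Let $N$ be abelian, with character group $\widehat N$. Fix a prime $p$ and any subgroup $H_1\subset H$. We use Conlon's induction theorem~\cite[\S\,80]{CR}: in the Grothendieck group of $\Z_p[H_1]$-lattices with respect to direct sums, a positive multiple of $\Z_p$ is a combination of permutation lattices $\Z_p[H_1/A]$ with $A$ hypoelementary. Apply $\Hom_{H_1}(-,N_p)$ and $\Hom_{H_1}(-,\widehat N_p)$, and take orders. The $p$-part of~\eqref{eq:marks} says that $|N_p^A|=|\widehat N_p^A|$. Hence $|N_p^{H_1}|=|\widehat N_p^{H_1}|$. This holds for all $p$ and $H_1$, which is (Mon).
\end{proof}

\begin{example}
Consider the action on an elliptic curve $E$ without complex multiplication from~\cite[Theor.\,D]{BGLL}, with $n>1$. It is left open there whether~\eqref{eq:main} holds for it. By~\cite[\S\,6.4]{BGLL}, we have $\mu^G(E)=r\mu(E)$ and $\mu(E/^{\ex}G)=\sum_{j=1}^r\mu(E_j)$, where there are cyclic isogenies $E\to E_j$ of degrees $d_j$, not all equal to one. The numbers of terms agree by Brauer's lemma. The lattice $N^1(E\times E_j)$ has discriminant $2d_j$. Multiplying by $\mu(E)$ and applying $|\Delta|$, we obtain $2^r$ for the first class and $2^r\prod d_j$ for the second. So the equality fails in $\Ksat$.
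\end{example}

\subsection{Abelian Sylow subgroups}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Assume (Syl). Let $X'\to X$ be an equivariant morphism, and let $x'\mapsto x$. Then $K_{x'}\subset K_x$ and $N_{x'}\subset N_x$, and every Sylow subgroup of $K_{x'}$ lies in one of $K_x$. So (Syl) holds at $x'$, by extension of scalars. By Theorem~\ref{thmB}, it is enough to show that (Syl) implies (Mon) and (Br).

Write $N$, $K$, $H$ for the groups at $x$, and put $L=\kappa(x)$, $F=L^H$, and $e=|K|$. For each Sylow subgroup $P\subset K$, condition (Syl) provides finitely many cocycles $c\colon P\to L^*$ with no common kernel on $P\cap N$. For each of them, there is $f\in L^*$ with $c(g)^e=g(f)/f$. Let $L'/F$ be a finite Galois extension that contains $L$ and an $e$-th root $u$ of each such $f$. Put
$$
K':=K\times_H\Gal(L'/F)\,,
$$
and view $N$ as a normal subgroup of $K'$.

On the preimage of $P$ in $K'$, the cocycle $g\mapsto c(g)\,u/g(u)$ takes values in $\boldsymbol\mu_e\subset k^*$. So it is a character, and it agrees with $c$ on $P\cap N$. Every Sylow subgroup of $K'$ lies in such a preimage. Hence the pair $(K',N)$ satisfies~\eqref{eq:star}.

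Proposition~\ref{prop:sylow}(ii) now gives (Mon). Proposition~\ref{prop:sylow}(i) gives a representation $U$ of $K'$ that restricts to $\bigoplus_\rho\rho$ on $N$. The kernel of $K'\to K$ is $\Gal(L'/L)$. By Galois descent, $(U\otimes_kL')^{\Gal(L'/L)}$ is a basic representation of $K$ over $L$. This is (Br).

Conversely, suppose that (Syl) fails for a point $x$ and a Sylow $p$-subgroup $P\subset K_x$. The elements of $P\cap N_x$ that act trivially on all one-dimensional semilinear representations form a non-trivial normal subgroup of $P$. It contains a subgroup $N_0$ of order $p$ that is central in $P$. Consider the sequence
$$
1\longrightarrow N_0\longrightarrow P\longrightarrow P/N_0\longrightarrow1
$$
and the closure $Z$ of $x$. There is no basic representation over $k(Z)$, because its isotypic component for a non-trivial character of $N_0$ would be a one-dimensional semilinear representation of $P$. The group $P/N_0$ acts trivially on $\Irr(N_0)$ and $C(N_0)$. So Proposition~\ref{prop:brauer} gives $Y\to Z$ with $\Delta\partial^P(Y)\ne0$. The $G$-variety $\ind_P^G(Y)$ maps to $X$ and has the same defect.
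\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that the Sylow subgroups are abelian and that $k$ contains the stated roots of unity. By Brauer's splitting field theorem, all representations of all subgroups of $G$ are defined over $k$. Every pair $(K_x,N_x)$ satisfies~\eqref{eq:star}. So Proposition~\ref{prop:sylow} gives (Mon) and (Br), and Theorem~\ref{thmB} applies.

Conversely, suppose that~\eqref{eq:main} always holds. For a cyclic subgroup $Q\subset G$ and $X=G/Q$, it says that the derived category of $k[Q]$ has class $|Q|$. Comparing ranks by Lemma~\ref{lem:additive}, we see that $k[Q]$ is a product of $|Q|$ fields. So $k$ contains the required roots of unity.

Suppose that a Sylow subgroup is non-abelian. The proof of Theorem~\ref{thmD}, applied to a point, gives a smooth projective $G$-surface $Y$ over $\bar k$ with $\Delta\partial^G(Y)\ne0$. Choose a model of $Y$ over a finite extension $k'/k$, and regard it as a $k$-variety $Y_0$. Then $(Y_0)_{\bar k}$ is a disjoint union of $[k':k]$ Galois conjugates of $Y$. Conjugation does not change Euler forms, so
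$$
\Delta\partial^G\big((Y_0)_{\bar k}\big)=[k':k]\cdot\Delta\partial^G(Y)\ne0\,.
$$
Extension of scalars is a homomorphism of Grothendieck rings that is compatible with the measures. Hence $\partial^G(Y_0)\ne0$, a contradiction.
\end{proof}

\subsection{Smooth varieties}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Fix $x\in X$, and take $N$, $K$, and a smooth $Z$ as in the proof of Theorem~\ref{thmC}. Let $\mathcal V$ be the sum of the non-trivial $N$-isotypic components of the tangent bundle of $X$ restricted to $Z$. It is a $K$-equivariant bundle, and its fibers are isomorphic to one representation $V$ of $N$. This representation is faithful, because the action is effective and $X$ is connected. Also $V^N=0$ and $\dim V+\dim Z\leqslant\dim X$.

Let $\Gamma$ be the normalizer of $N$ in $\GL(V)$. The linear isomorphisms $V\to\mathcal V_z$ that carry $N\subset\GL(V)$ onto $N\subset\GL(\mathcal V_z)$ form a $K$-equivariant $\Gamma$-torsor $\mathcal T$ over $Z$. In particular, every automorphism of $N$ induced by $K$ is induced by $\Gamma$. So condition (a) for $N\subset\GL(V)$ implies (Mon). If $U$ is a representation of $\Gamma$ as in (b), then the generic fiber of the associated bundle $\mathcal T\times^\Gamma U$ is basic. So (b) implies (Br).

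If $X/G$ is smooth, then $N$ is generated by reflections, by the Chevalley--Shephard--Todd theorem. Proposition~\ref{prop:refl} thus gives (Mon) and (Br).

Let $\dim X\leqslant3$. If $\dim V\leqslant1$, then Proposition~\ref{prop:refl} applies again. If $\dim V=2$, then $\dim Z\leqslant1$, so (Mon) follows from Lemma~\ref{lem:ranktwo} and (Br) from Tsen's theorem. If $\dim V=3$, then $Z$ is a point and $K=N$, so both conditions hold. In all cases Theorem~\ref{thmB} gives~\eqref{eq:main}.

Finally, let $G$ be the quaternion group, $N=\{\pm1\}$, and $V$ the two-dimensional irreducible representation. The sign character of $N$ does not extend to $G$. So Proposition~\ref{prop:brauer} gives a smooth connected projective surface $W$ with a free action of $G/N$ and $\partial^G(W)\ne0$. The group $G$ acts effectively on the fourfold
$$
X=W\times\PP(V\oplus k)=W\;\sqcup\;\big(W\times(V\smallsetminus0)\big)\;\sqcup\;\big(W\times\PP(V)\big)\,.
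$$
The action on the second stratum is free, so its defect is zero. On the third stratum all stabilizers equal $N$. There (Mon) holds because $N$ is central, and the bundle $\cO\oplus\cO_{\PP(V)}(-1)$ gives (Br). Hence $\partial^G(X)=\partial^G(W)\ne0$.
\end{proof}

\begin{remark}\label{rmk:open}
For general stabilizers, \eqref{eq:marks} is strictly weaker than (Mon). Let $V\subset\F_5^5$ be the subspace of vectors with sum zero. Put $N=V\rtimes\F_5^*$ and $G=V\rtimes(\F_5^*\times A_5)$. Up to four fixed points, the $A_5$-sets $C(N)$ and $\Irr(N)$ are $\PP(V)$ and $\PP(V^\vee)$.

A subgroup of order prime to $5$ has equally many fixed points in these two sets, by semisimplicity. Any other proper subgroup normalizes an element that acts as a single Jordan block, so it has one fixed point in each. But $A_5$ fixes a point of $\PP(V)$ and no point of $\PP(V^\vee)$. Condition (Br) holds, because characters of $V$ extend to their stabilizers in the semidirect product. We do not know whether~\eqref{eq:main} holds for all varieties on which this $G$ acts through a free action of $A_5$.
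\end{remark}

\end{document}
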